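\documentclass[12pt,a4paper]{amsart}
\usepackage[top=40mm, bottom=35mm, left=35mm, right=35mm]{geometry}
\usepackage{mathptmx}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\diam}{diam}
\numberwithin{equation}{section}

\begin{document}
\title[Chaos without mean sensitivity]{Chaos without mean sensitivity:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37B05, 37B10, 37B40}
\keywords{Mean sensitivity, mean equicontinuity, Devaney chaos,
topological entropy, subshift}

\begin{abstract}
Garc\'ia-Ramos, Li and Zhang proved that a Devaney chaotic system with
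positive entropy can be almost mean equicontinuous, and so need not be mean
sensitive. We give a one-page proof. The example consists of the binary
sequences in which, whenever $1^n0w$ occurs, at most $|w|/n$ letters of $w$
are ones.

We also give short proofs of their theorem on cofinite sensitivity and of
their sufficient conditions for mean sensitivity. In particular, every
transitive uniquely ergodic system with positive entropy is mean sensitive,
which answers one of their questions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a \textit{topological dynamical system} (\textit{t.d.s.}) $(X,T)$ we mean
a continuous self-map $T$ of a compact metric space $(X,d)$. Sensitivity asks
that every non-empty open set contain two points whose orbits separate at
some time. Li, Tu and Ye \cite{LTY15} and Garc\'ia-Ramos \cite{GR17} studied
the version in which the orbits must be apart on average, as measured by
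\[
\bar d(x,y)=\limsup_{L\to\infty}\frac1L\sum_{i=0}^{L-1}d(T^ix,T^iy).
\]

\begin{de}
A t.d.s. is \textit{mean sensitive} if, for some $\delta>0$, every non-empty
open set contains points $x,y$ with $\bar d(x,y)>\delta$. A point $x$ is
\textit{mean equicontinuous} if $\bar d(x,y)\to0$ as $y\to x$. The system is
\textit{mean equicontinuous} if all its points are, and \textit{almost mean
equicontinuous} if these points form a residual set.
\end{de}

A transitive almost mean equicontinuous system may have positive entropy
\cite{LTY15}. Garc\'ia-Ramos, Li and Zhang showed that it may also have dense
periodic points, that is, be \textit{Devaney chaotic}. Our main purpose is to
give a short proof of their theorem.

\begin{thm}[{\cite[Theorem 1.4]{GLZ19}}]\label{thm:main}
Some Devaney chaotic t.d.s. with positive topological entropy is almost mean
equicontinuous and is not mean sensitive.
\end{thm}

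The example in \cite{GLZ19} is an orbit closure. It is built from an auxiliary
minimal subshift of positive entropy and two interlocking recursive sequences
of words $A_n,B_n$. Four counting lemmas, one of which cuts a word into nine
pieces, then show that the ones stay sparse forever after any occurrence of
$A_n$.

We keep this mechanism, but we make the sparseness the \emph{definition} of
the subshift, with $1^n0$ in place of $A_n$. There is then no recursion and no
auxiliary system. The only estimate left is that admissible words can be
joined by long blocks of zeros (Lemma \ref{lem:glue}), and it yields mixing,
periodic points and entropy together. Apart from standard definitions, the
proof uses no outside result.

Defining a subshift by bounds on the number of ones in its subwords is the
idea behind Stanley's bounded density shifts \cite{Sta13}; here a bound takes
effect only after a given word has occurred. Joining words by blocks of zeros
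of growing length is also familiar from examples with non-uniform
specification, see \cite{LinTY25}. Among later work, Garc\'ia-Ramos, J\"ager
and Ye \cite{GJY21} constructed a transitive almost diam-mean equicontinuous
system with positive entropy. Li \cite{Li18} obtained an almost mean
equicontinuous system that is Devaney chaotic and has uniformly positive
entropy of all orders. Our example has these properties too (Proposition
\ref{prop:upe}). We have not had access to the text of \cite{Li18}, so the
comparison of proofs above is with \cite{GLZ19}.

\medskip
For completeness we also reprove the other two theorems in the first part of
\cite{GLZ19}. Neither is needed for Theorem \ref{thm:main}.

\begin{thm}[{\cite[Theorem 1.3]{GLZ19}}]\label{thm:cofinite}
Some transitive, cofinitely sensitive t.d.s. is Banach-mean equicontinuous and
is not Banach-mean sensitive.
\end{thm}

Mixing systems in which every pair of points is Banach proximal were already
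known \cite{LT14,LTY15}. We merely check an explicit one.

\begin{thm}\label{thm:positive}
A transitive t.d.s. with more than one point is mean sensitive in each of the
following cases:
\begin{enumerate}
\item it is uniquely ergodic and has positive topological entropy;
\item it is minimal and weakly mixing;
\item it has the shadowing property and positive topological entropy.
\end{enumerate}
\end{thm}

This is \cite[Theorem 1.5]{GLZ19}, except that case (1) is proved there for
mixing systems. Whether transitivity suffices is asked after Theorem 5.3 of
that paper.

\medskip
As applications of the example, Section \ref{sect:app} recovers the negative
answer given in \cite{GLZ19} to a question of Tu on $E$-systems, the embedding
of minimal subshifts proved there, and Li's result mentioned above.

\section{Preliminaries}

\textbf{$\bullet$ Topological dynamics}
\medskip

A t.d.s. $(X,T)$ is \textit{transitive} if for all non-empty open $U,V$ we
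have $U\cap T^{-n}V\ne\emptyset$ for some $n\ge1$, and \textit{mixing} if this
holds for all large $n$. It is \textit{weakly mixing} if $T\times T$ is
transitive, and \textit{minimal} if every orbit is dense. An
\textit{$E$-system} is a transitive t.d.s. carrying an invariant probability
measure of full support.

\medskip
\textbf{$\bullet$ Forms of equicontinuity and sensitivity}
\medskip

The function $\bar d$ is a pseudometric, and $\bar d(Tx,Ty)=\bar d(x,y)$. The
\textit{Banach-mean} notions are obtained by replacing $\bar d$ with
\[
d^*(x,y)=\limsup_{L\to\infty}\ \sup_{M\ge0}\
\frac1L\sum_{i=M}^{M+L-1}d(T^ix,T^iy).
\]
A t.d.s. is \textit{cofinitely sensitive} \cite{Moo07} if, for some
$\delta>0$, every non-empty open $U$ satisfies $\diam(T^iU)>\delta$ for all
large $i$. None of these notions depends on the compatible metric: given two
such metrics $d,d'$ and $\varepsilon>0$, compactness provides $C$ with
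$d'\le\varepsilon+Cd$.

\medskip
\textbf{$\bullet$ Symbolic dynamics}
\medskip

Let $\sigma$ be the shift on $\{0,1\}^{\N}$, where $\N=\{1,2,\dots\}$. For a
word $w$ we write $|w|$ for its length and $\oo(w)$ for its number of ones,
and we put $x_{[a,b]}=x_a\dots x_b$. For a subshift $X$, let $\LL(X)$ be the
set of words occurring in its points and $\LL_k(X)$ the set of those of length
$k$. The cylinder $[u]$ is the set of points of $X$ beginning with $u$. The
topological entropy of $X$ is $\lim_k\frac1k\log\#\LL_k(X)$.

We use the metric $d(x,y)=\sum_{j\ge1}2^{-j}|x_j-y_j|$. It satisfies
\begin{equation}\label{eq:metric}
\sum_{i=M}^{M+L-1}d(\sigma^ix,\sigma^iy)\le
\oo(x_{[M+1,M+L]})+\oo(y_{[M+1,M+L]})+1 .
\end{equation}
Indeed, on the left the term $|x_t-y_t|$ has total weight at most $1$ when
$M<t\le M+L$, and at most $2^{-s}$ when $t=M+L+s$ with $s\ge1$.

\part{Main results}

\section{Proof of Theorem \ref{thm:main}}\label{sect:main}

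Let $\Omega$ be the set of all $x\in\{0,1\}^{\N}$ such that, for every
$n\ge1$ and every word $w$,
\begin{equation}\label{eq:rule}
\text{if $1^n0w$ occurs in $x$, then }\ n\cdot\oo(w)\le|w|.
\end{equation}
This set is defined by forbidding words, so it is a subshift. It contains
$1^n0^\infty$ for every $n$.

\begin{lem}\label{lem:glue}
If $u_1,u_2,\ldots\in\LL(\Omega)$ have length at most $m\in\N$ and
$N\ge2m^2$, then
\[
u_1\,0^N\,u_2\,0^N\,u_3\,0^N\ldots\in\Omega.
\]
\end{lem}

\begin{proof}
Consider an occurrence of $1^n0w$ in this sequence. Final zeros of $w$ only
help in \eqref{eq:rule}, so we may assume that $w$ ends with a one. The block
$1^n$ lies inside some $u_i$, whence $n\le m$. The last letter of $w$ lies in
$u_{i+k}$ for some $k\ge0$.

If $k=0$, then $1^n0w$ is a subword of $u_i\in\LL(\Omega)$, and
\eqref{eq:rule} holds. If $k\ge1$, then $0w$ contains $k$ of the blocks $0^N$
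and a final one, so $|w|\ge kN$. Since $w$ meets at most $k+1$ of the words
$u_j$,
\[
n\cdot\oo(w)\le m\cdot(k+1)m\le2km^2\le kN\le|w|. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textit{Devaney chaos.} Let $u,v\in\LL(\Omega)$. By Lemma \ref{lem:glue}, for
all large $N$ the periodic point $(u0^Nv0^N)^\infty$ belongs to $\Omega$, and
it lies in $[u]\cap\sigma^{-(|u|+N)}[v]$. Thus $\Omega$ is mixing and its
periodic points are dense.

\smallskip
\textit{Entropy.} By Lemma \ref{lem:glue} with $m=1$ and $N=2$, the sequence
$a_1\,00\,a_2\,00\dots$ belongs to $\Omega$ for every choice of
$a_i\in\{0,1\}$. Hence $\#\LL_{3k}(\Omega)\ge2^k$, and the entropy is at least
$\frac13\log2$.

\smallskip
\textit{Almost mean equicontinuity.} Let
$G_n=\bigcup_{i\ge0}\sigma^{-i}[1^n0]$ be the set of points of $\Omega$ in
which $1^n0$ occurs. It is open, and it is dense because $[1^n0]\ne\emptyset$
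and $\Omega$ is transitive. By \eqref{eq:rule}, every $x\in G_n$ satisfies
$\limsup_L\oo(x_{[1,L]})/L\le1/n$. So \eqref{eq:metric} gives
\[
\bar d(x,y)\le 2/n\qquad\text{for all }x,y\in G_n .
\]
A point of the residual set $\bigcap_nG_n$ has every $G_n$ as a neighbourhood,
and is therefore mean equicontinuous. The same inequality shows that $\Omega$
is not mean sensitive.
\end{proof}

\section{Proof of Theorem \ref{thm:cofinite}}

Let $Z$ be the bounded density shift consisting of the binary sequences all of
whose subwords $w$ satisfy $\oo(w)\le\sqrt{|w|}$. It contains $10^\infty$.

\begin{proof}[Proof of Theorem \ref{thm:cofinite}]
If $u,v\in\LL(Z)$ and $N\ge(|u|+|v|)^2$, then $u0^Nv0^\infty\in Z$. Indeed, a
subword $w$ containing ones from both $u$ and $v$ has $|w|\ge N\ge\oo(w)^2$.
Any other subword is a subword of $u$ or of $v$ padded with zeros. Hence $Z$
is mixing.

Taking $v=0$ and $v=1$, we see that $\sigma^i[u]$ contains both $0^\infty$ and
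$10^\infty$ for all large $i$. These points are at distance $1/2$, so $Z$ is
cofinitely sensitive.

Finally, for $x,y\in Z$ the right side of \eqref{eq:metric} is at most
$2\sqrt L+1$. Thus $d^*$ vanishes identically on $Z\times Z$, so $Z$ is
Banach-mean equicontinuous and not Banach-mean sensitive.
\end{proof}

\section{Conditions that imply mean sensitivity}

This section uses the following textbook facts about a t.d.s. $(X,T)$ and an
invariant Borel probability measure $\mu$; see \cite[Chapters 4, 6 and
8]{Wal82}.
\begin{itemize}
\item If the topological entropy is positive, then some ergodic measure has
positive entropy.
\item An ergodic $\mu$ has a \textit{generic point}, along whose orbit the
averages of each continuous $g$ converge to $\int g\,d\mu$. In a uniquely
ergodic system every point is generic.
\item If $h_\mu(T)>0$, then $h_\mu(T,\PP)>0$ for some finite Borel partition
$\PP$ whose cells have $\mu$-null boundaries.
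\item For a finite partition $\PP$ we have
$h_\mu(T,\PP)=H_\mu(\PP\mid\bigvee_{i\ge1}T^{-i}\PP)$.
\end{itemize}

We also recall that an \textit{$\eta$-pseudo-orbit} is a finite or infinite
sequence $(\xi_i)$ with $d(T\xi_i,\xi_{i+1})<\eta$. The \textit{shadowing
property} says that for each $\varepsilon>0$ there is $\eta>0$ such that every
infinite $\eta$-pseudo-orbit is \textit{$\varepsilon$-traced} by some $x$,
meaning that $d(T^ix,\xi_i)<\varepsilon$ for all $i\ge0$.

As in \cite[Lemma 5.2]{GLZ19}, we compare two points on one generic orbit. The
next lemma is the classical fact that rigid systems have zero entropy, in the
form we need.

\begin{lem}\label{lem:rigid}
If $h_\mu(T)>0$, then there is $\delta>0$ such that
$\bar d(a,T^na)\ge\delta$ for every generic point $a$ of $\mu$ and every
$n\ge1$.
\end{lem}

\begin{proof}
For generic $a$ we have $\bar d(a,T^na)=\int d(x,T^nx)\,d\mu(x)$. Suppose that
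these integrals have infimum zero. Choose $n_k\ge1$ along which they are
summable, so that $T^{n_k}x\to x$ almost everywhere.

Take $\PP$ with null boundaries and $h_\mu(T,\PP)>0$. Almost every point is
interior to its cell, so $\mu(P\,\triangle\,T^{-n_k}P)\to0$ for each
$P\in\PP$. Consequently
\[
0<h_\mu(T,\PP)\le H_\mu(\PP\mid T^{-n_k}\PP)\longrightarrow0,
\]
which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:positive}]
In cases (1) and (3), fix an ergodic measure $\mu$ of positive entropy and let
$\delta$ be given by Lemma \ref{lem:rigid}.

\smallskip
(1) By transitivity, every non-empty open set contains a pair $a,T^na$ with
$n\ge1$. The point $a$ is generic by unique ergodicity, so
$\bar d(a,T^na)\ge\delta>\delta/2$.

\smallskip
(2) We begin as in the dichotomy theorems of \cite{LTY15,GR17}. Suppose that
the system is not mean sensitive. For each $\varepsilon>0$ there is then a
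non-empty open set $U$ of $\bar d$-diameter at most $\varepsilon$. The open
sets $T^{-n}U$ also have $\bar d$-diameter at most $\varepsilon$, and they
cover $X$ by minimality. By the triangle inequality, $\bar d$ is continuous on
$X\times X$.

Since $\bar d$ is invariant under the transitive map $T\times T$, it is
constant, hence zero. In particular $\bar d(x,Tx)=0$, so
$\inf_id(T^ix,T^{i+1}x)=0$, and $T$ has a fixed point by compactness. This is
impossible in a minimal system with more than one point.

\smallskip
(3) Fix a generic point $a$, a point $u\in X$ and $0<\varepsilon<\delta/4$.
Let $\eta$ correspond to $\varepsilon$ in the shadowing property. By
transitivity, any two points are joined by a finite $\eta$-pseudo-orbit with
at least one step. So there is an $\eta$-pseudo-orbit $\xi$ which starts at
$u$, reaches $a$ at some time $p$, and then follows the orbit of $a$.

Let $\xi'$ first go from $u$ back to $u$ along an $\eta$-pseudo-orbit with
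$n\ge1$ steps, and then follow $\xi$. Let $x$ and $y$ $\varepsilon$-trace
$\xi$ and $\xi'$. Both lie in $B(u,\varepsilon)$, and for all $i\ge0$,
\[
d(T^{n+p+i}x,T^{n+p+i}y)\ge d(T^{n+i}a,T^ia)-2\varepsilon .
\]
Hence $\bar d(x,y)\ge\delta-2\varepsilon>\delta/2$. Every non-empty open set
contains such a ball $B(u,\varepsilon)$, so the system is mean sensitive.
\end{proof}

\part{Applications}

\section{Further properties of the example}\label{sect:app}

Tu asked whether every $E$-system is either mean sensitive or mean
equicontinuous. The negative answer of \cite[Corollary 1.6]{GLZ19} can be read
directly from $\Omega$.

\begin{cor}
The subshift $\Omega$ is an $E$-system that is neither mean sensitive nor mean
equicontinuous.
\end{cor}

\begin{proof}
A convex combination, with positive weights, of the invariant measures on the
countably many periodic orbits has full support. We have seen that $\Omega$ is
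transitive and not mean sensitive. The points $1^n0^\infty$ converge to
$1^\infty\in\Omega$, while $\bar d(1^n0^\infty,1^\infty)=1$. So $1^\infty$ is
not a mean equicontinuous point.
\end{proof}

Dropping finitely many of the conditions \eqref{eq:rule} gives
\cite[Proposition 4.3]{GLZ19}.

\begin{prop}
Every minimal subshift $Y\subset\{0,1\}^{\N}$ is contained in a Devaney
chaotic, almost mean equicontinuous subshift of $\{0,1\}^{\N}$.
\end{prop}

\begin{proof}
Define $\Omega_r\supset\Omega$ by imposing \eqref{eq:rule} only for $n\ge r$.
Section \ref{sect:main} applies to $\Omega_r$ unchanged, using the sets $G_n$
with $n\ge r$. If $1^\infty\in Y$, then $Y=\{1^\infty\}\subset\Omega$.
Otherwise, by compactness, some word $1^r$ does not occur in $Y$, and then
$Y\subset\Omega_r$.
\end{proof}

A t.d.s. has \textit{uniformly positive entropy of all orders} \cite{HY06} if
every finite cover by non-dense open sets has positive entropy. An almost mean
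equicontinuous system with this property was announced in \cite{GLZ19} and
published in \cite{Li18}. For $\Omega$ the property follows from Lemma
\ref{lem:glue} by a counting argument that goes back to Blanchard
\cite{Bla92}.

\begin{prop}\label{prop:upe}
The subshift $\Omega$ has uniformly positive entropy of all orders.
\end{prop}

\begin{proof}
Let $\mathcal U=\{U_1,\dots,U_q\}$ be a cover by non-dense open sets, so that
$q\ge2$. Choose $v_1,\dots,v_q\in\LL(\Omega)$ of a common length $m$ with
$[v_j]\cap U_j=\emptyset$, and put $p=m+2m^2$. For each
$s=(s_0,\dots,s_{k-1})\in\{1,\dots,q\}^k$, Lemma \ref{lem:glue} gives
$z_s\in\Omega$ with $\sigma^{ip}z_s\in[v_{s_i}]$ for $0\le i<k$.

A set $\bigcap_{i<k}\sigma^{-ip}U_{t_i}$ can contain $z_s$ only if
$s_i\ne t_i$ for every $i$. This holds for $(q-1)^k$ of the $q^k$ indices $s$.
Hence every subcover of $\bigvee_{i<kp}\sigma^{-i}\mathcal U$ has at least
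$(q/(q-1))^k$ members, and the entropy of $\mathcal U$ is at least
$\frac1p\log\frac q{q-1}>0$.
\end{proof}

\end{document}
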